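\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Exact overlaps and dust-like sets]{Exact overlaps and Lipschitz
equivalence to dust-like sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\in\mathcal{A}(\lambda,n,m)$ be a self-similar set with $n$ maps of
ratio $\lambda$ and $m$ exact overlaps. Jiang, Wang and Xi proved that if $E$
is Lipschitz equivalent to a dust-like self-similar set, then
$x^{2k}-nx^{k}+m$ is reducible for some $k\geq2$ and $m$ is a perfect power.
We give a short, self-contained proof by counting and conjugation in a
quadratic field. It also shows that one can always take $k=2$ and that $m$ is
a perfect square.
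\end{abstract}

\maketitle

\section{Introduction}

Contracting similitudes $g_{1},\dots,g_{t}$ of a Euclidean space determine a
unique nonempty compact set $F=\bigcup_{j}g_{j}(F)$, their self-similar set
\cite{H}. It is \textbf{dust-like} if the pieces $g_{j}(F)$ are pairwise
disjoint. We write $E\simeq F$, and call the two sets Lipschitz equivalent,
if some bijection between them is Lipschitz together with its inverse.

Falconer and Marsh \cite{FM} found algebraic obstructions to the equivalence
of two dust-like sets of the same dimension. On the other hand, a set whose
pieces meet may be equivalent to a dust-like one. Rao, Ruan and Xi \cite{RRX}
gave an example with touching pieces, and Guo, Li, Wang and Xi \cite{GLWX}
gave examples with overlapping pieces.

We consider the following class from \cite{JWX}. Fix $\lambda\in(0,1)$ and
integers $m,n$ with $1\leq m\leq n-2$. The class $\mathcal{A}(\lambda,n,m)$
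consists of the self-similar sets
\begin{equation*}
E=\bigcup\nolimits_{i=1}^{n}(\lambda E+b_{i}),\qquad
0=b_{1}<b_{2}<\cdots<b_{n}=1-\lambda,
\end{equation*}
for which
\begin{equation}\label{gaps}
\begin{aligned}
b_{i+1}-b_{i}&=(1-\lambda)\lambda&&\text{for exactly $m$ indices $i<n$},\\
b_{i+1}-b_{i}&\geq\lambda&&\text{for the other indices $i<n$}.
\end{aligned}
\end{equation}
Thus $m$ pairs of neighbouring intervals $[b_{i},b_{i}+\lambda]$ overlap in
length $\lambda^{2}$, and the other neighbouring pairs touch or are disjoint.

Put $P(x)=x^{2}-nx+m$. Since $P(0)>0>P(1)$, its roots $\beta,\beta'$ satisfy
\begin{equation}\label{roots}
0<\beta'<1<\beta.
\end{equation}
A rational root of $P$ would be an integer, so the roots are irrational and
$\mathbb{Q}(\beta)$ is a real quadratic field.

Jiang, Wang and Xi \cite[Theorem 1]{JWX} proved that if
$E\in\mathcal{A}(\lambda,n,m)$ is equivalent to a dust-like set, then
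$P(x^{k})$ is reducible in $\mathbb{Z}[x]$ for some $k\geq2$, and $m=a^{i}$
for some integers $a\geq1$ and $i\geq2$. We prove their theorem with $k=i=2$.

\begin{theorem}\label{T}
Let $E\in\mathcal{A}(\lambda,n,m)$ be Lipschitz equivalent to a dust-like
self-similar set. Then there are integers $u,v$ such that
\begin{equation*}
P(x^{2})=x^{4}-nx^{2}+m=(x^{2}-ux+v)(x^{2}+ux+v).
\end{equation*}
In particular, $m=v^{2}$ is a perfect square.
\end{theorem}

This also rules out $m=8,27,32,\dots$, which the condition in \cite{JWX}
allows. We have not found the sharper statement in the literature.

\begin{example}
For $(n,m)=(3,1)$, where an equivalence does occur
\cite[Example 1]{JWX}, the factorization holds with $(u,v)=(1,-1)$. For
$(n,m)=(40,8)$, the roots of $P$ are $(2\pm\sqrt{2})^{3}$, so $x^{2}-4x+2$
divides $P(x^{3})$. Nevertheless, by Theorem \ref{T}, no member of
$\mathcal{A}(\lambda,40,8)$ is equivalent to a dust-like set.
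\end{example}

The proof in \cite{JWX} builds a strongly separated graph-directed system for
$E$, shows that a bi-Lipschitz map multiplies Hausdorff measure by a constant
on some cylinder, and deduces that the ratios are logarithmically
commensurable. It then uses the dimension formula for $E$, a non-divisibility
result proved by induction on coefficients, and an analysis of the factors of
$P(x^{k})$. We also pass through commensurability, but need no graph-directed
system, Hausdorff measure, dimension formula or measure-preserving cylinder.
The main saving comes from recording that the natural weights of the
dust-like set lie in $\mathbb{Q}(\beta)$. The sign of one conjugate then
replaces both polynomial arguments.

Several ideas are borrowed. Lemma \ref{L:finite} and Proposition \ref{P:1}
follow the strategy of Falconer and Marsh \cite{FM}, whose theorem for two
dust-like sets has both a field condition and a commensurability condition.
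Choosing cylinders of nearly maximal density comes from the
measure-preserving lemma of Cooper and Pignataro \cite{CP} and Xi and Ruan
\cite{XR}; see \cite[Section 2.2]{RRW}. This choice and our pigeonhole step
both appear in \cite{JWX}. Counting overlapping pieces by type is a simple
case of the finite type method \cite{NW}. Recently G\'asp\'ar \cite{G}
obtained a commensurability theorem for Lipschitz surjections between
dust-like graph-directed sets, by a longer argument. None of these results is
assumed below.

Section 2 defines a mass on $E$ by counting and uses it to constrain the
ratios of the dust-like set. Section 3 deduces Theorem \ref{T} by
conjugation.

\section{Logarithmic Commensurability of Ratios}

Fix $E\in\mathcal{A}(\lambda,n,m)$, and define finite sets by
\begin{equation*}
X_{0}=\{0\},\qquad
X_{\ell+1}=\{x+\lambda^{\ell}b_{i}:x\in X_{\ell},\ 1\leq i\leq n\}.
\end{equation*}
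We have $E=\bigcup_{x\in X_{\ell}}(x+\lambda^{\ell}E)$ and
$\{0,1\}\subset E\subset[0,1]$. Hence $X_{\ell}\subset E$, and every point of
$E$ is within $\lambda^{\ell}$ of $X_{\ell}$.

Call $x\in X_{\ell}$ \emph{short} (at level $\ell$) if the next point of
$X_{\ell}$ to its right is $x+(1-\lambda)\lambda^{\ell}$. For $U\subset E$,
let $N_{\ell}(U)$ be the number of points of $X_{\ell}\cap U$, let
$S_{\ell}(U)$ be the number of short ones among them, and put
\begin{equation*}
\mu_{\ell}(U)=\beta^{-\ell}\bigl(N_{\ell}(U)-S_{\ell}(U)/\beta\bigr).
\end{equation*}
We write $d$ for the distance between sets, with $d(U,\emptyset)=\infty$.

\begin{lemma}\label{L:count}
For every $\ell\geq0$ the following hold.

\textup{(a)} The distance between consecutive points of $X_{\ell}$ is either
$(1-\lambda)\lambda^{\ell}$ or at least $\lambda^{\ell}$.

\textup{(b)} If $\lambda^{\ell}<d(U,E\setminus U)$, then
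$\mu_{\ell+1}(U)=\mu_{\ell}(U)$.
\end{lemma}

\begin{proof}
Part (a) is trivial for $\ell=0$; assume it for $\ell$. Define the
\emph{children} of $x\in X_{\ell}$ to be the points $x+\lambda^{\ell}b_{i}$,
$1\leq i\leq n$, omitting $i=n$ when $x$ is short. An omitted point is the
next point of $X_{\ell}$, which is its own first child. So the children
exhaust $X_{\ell+1}$.

Let $x<y$ be consecutive in $X_{\ell}$. The first child of $y$ exceeds the
last child of $x$ by $\lambda^{\ell}(b_{n}-b_{n-1})$ if $x$ is short, and by
$y-x-(1-\lambda)\lambda^{\ell}\geq\lambda^{\ell+1}$ otherwise. Hence the
children, taken parent by parent, list $X_{\ell+1}$ in strictly increasing
order. A child with index $i<n$ is followed at distance
$\lambda^{\ell}(b_{i+1}-b_{i})$. A child with index $n$ is followed at
distance at least $\lambda^{\ell+1}$, or ends the list. By \eqref{gaps}, this
proves (a) for $\ell+1$ and shows that every parent has exactly $m$ short
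children.

A child is within $\lambda^{\ell}$ of its parent. Under the hypothesis of
(b), it therefore lies in $U$ exactly when its parent does, and so
\begin{equation*}
N_{\ell+1}(U)=nN_{\ell}(U)-S_{\ell}(U),\qquad S_{\ell+1}(U)=mN_{\ell}(U).
\end{equation*}
Since $n-m/\beta=\beta$, we get
$\mu_{\ell+1}(U)=\beta^{-\ell-1}(\beta N_{\ell}(U)-S_{\ell}(U))
=\mu_{\ell}(U)$.
\end{proof}

When $d(U,E\setminus U)>0$, let $\mu(U)$ be the eventual value of
$\mu_{\ell}(U)$. Then $\mu$ is finitely additive, because each $\mu_{\ell}$
is, and $\mu(E)=\mu_{0}(E)=1$. We use $\mu$ to prove the following.

\begin{proposition}\label{P:1}
Let $F=\bigcup_{j=1}^{t}g_{j}(F)$ be dust-like with ratios
$r_{1},\dots,r_{t}$, and suppose $E\simeq F$. Define $s>0$ by
$\lambda^{-s}=\beta$, and put $p_{j}=r_{j}^{s}\in(0,1)$. Then
$\sum_{j}p_{j}=1$, and for every $j$,
\begin{equation*}
p_{j}\in\mathbb{Q}(\beta)\quad\text{and}\quad
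\log p_{j}/\log\beta\in\mathbb{Q}.
\end{equation*}
\end{proposition}

For a word $\mathbf{j}=j_{1}\cdots j_{k}$ over $\{1,\dots,t\}$, possibly
empty, write $F_{\mathbf{j}}=g_{j_{1}}\circ\cdots\circ g_{j_{k}}(F)$,
$r_{\mathbf{j}}=r_{j_{1}}\cdots r_{j_{k}}$ and
$p_{\mathbf{j}}=r_{\mathbf{j}}^{s}$. Since $E$ is not a point, $t\geq2$. Let
$\xi>0$ be the least distance between two of the pieces $g_{j}(F)$. Looking
at the first letter where another word of length $k$ differs from
$\mathbf{j}$ gives
$d(F_{\mathbf{j}},F\setminus F_{\mathbf{j}})\geq\xi r_{\mathbf{j}}$.
Fix a bi-Lipschitz bijection $f:F\to E$ and put
$U_{\mathbf{j}}=f(F_{\mathbf{j}})$. There is then a constant $c\geq1$ such
that, for all $\mathbf{j}$,
\begin{equation}\label{sep}
\operatorname{diam}U_{\mathbf{j}}\leq c\,r_{\mathbf{j}},\qquad
d(U_{\mathbf{j}},E\setminus U_{\mathbf{j}})\geq r_{\mathbf{j}}/c.
\end{equation}

\begin{lemma}\label{L:finite}
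There are a finite set $\Lambda\subset\mathbb{Q}(\beta)\cap(0,\infty)$ and a
constant $C\geq1$ such that, for all $\mathbf{j}$,
\begin{equation*}
\mu(U_{\mathbf{j}})\in\{a\beta^{k}:a\in\Lambda,\ k\in\mathbb{Z}\}
\quad\text{and}\quad
C^{-1}p_{\mathbf{j}}\leq\mu(U_{\mathbf{j}})\leq Cp_{\mathbf{j}}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\ell\geq1$ with
$\lambda^{\ell}<r_{\mathbf{j}}/c\leq\lambda^{\ell-1}$, and write
$N=N_{\ell}(U_{\mathbf{j}})$ and $S=S_{\ell}(U_{\mathbf{j}})$. By \eqref{sep}
and Lemma \ref{L:count}(b),
\begin{equation*}
\mu(U_{\mathbf{j}})=\beta^{-\ell}(N-S/\beta).
\end{equation*}
Some point of $X_{\ell}$ is within $\lambda^{\ell}$ of $U_{\mathbf{j}}$, and
hence lies in it, so $N\geq1$. By Lemma \ref{L:count}(a),
\begin{equation*}
(N-1)(1-\lambda)\lambda^{\ell}\leq\operatorname{diam}U_{\mathbf{j}}
\leq c^{2}\lambda^{\ell-1},
\end{equation*}
so $N$ is bounded independently of $\mathbf{j}$. As $0\leq S\leq N$, the
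numbers $N-S/\beta$ form a finite set $\Lambda$ of positive elements of
$\mathbb{Q}(\beta)$. Finally, $\beta^{-\ell}=\lambda^{\ell s}$ lies between
$(\lambda/c)^{s}p_{\mathbf{j}}$ and $p_{\mathbf{j}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:1}]
The sets $U_{\mathbf{j}}$ with $\mathbf{j}$ of length $k$ partition $E$.
Summing the bounds of Lemma \ref{L:finite} over them gives
$C^{-1}\leq(\sum_{j}p_{j})^{k}\leq C$ for all $k$. Hence $\sum_{j}p_{j}=1$.

Put
\begin{equation*}
M=\sup_{\mathbf{j}}\frac{\mu(U_{\mathbf{j}})}{p_{\mathbf{j}}}\in(0,\infty),
\qquad
\eta(\mathbf{j})=Mp_{\mathbf{j}}-\mu(U_{\mathbf{j}}).
\end{equation*}
Then $\eta\geq0$ and $\eta(\mathbf{j})=\sum_{j=1}^{t}\eta(\mathbf{j}j)$, so
$0\leq\eta(\mathbf{j}\mathbf{i})\leq\eta(\mathbf{j})$ for all words
$\mathbf{i},\mathbf{j}$. By the definition of $M$, there are words
$\mathbf{j}_{k}$ with $\eta(\mathbf{j}_{k})/p_{\mathbf{j}_{k}}\to0$. For each
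fixed word $\mathbf{i}$ it follows that
\begin{equation*}
\frac{\mu(U_{\mathbf{j}_{k}\mathbf{i}})}{\mu(U_{\mathbf{j}_{k}})}
=\frac{Mp_{\mathbf{i}}-\eta(\mathbf{j}_{k}\mathbf{i})/p_{\mathbf{j}_{k}}}
{M-\eta(\mathbf{j}_{k})/p_{\mathbf{j}_{k}}}
\longrightarrow p_{\mathbf{i}}\qquad(k\to\infty).
\end{equation*}
By Lemma \ref{L:finite}, these quotients belong to
\begin{equation*}
R=\bigcup_{a,b\in\Lambda}\{(a/b)\beta^{h}:h\in\mathbb{Z}\}
\subset\mathbb{Q}(\beta).
\end{equation*}
This finite union of geometric progressions is closed in $(0,\infty)$, so
$p_{\mathbf{i}}\in R$ for every $\mathbf{i}$. In particular, $R$ contains
$p_{j},p_{j}^{2},p_{j}^{3},\dots$, and $p_{j}\in\mathbb{Q}(\beta)$. Two of
these powers lie in the same progression. Their quotient is an integer power
of $\beta$, whence $\log p_{j}/\log\beta\in\mathbb{Q}$.
\end{proof}

\section{Proof of Theorem \ref{T}}

Let $z\mapsto z'$ be the automorphism of the real field $\mathbb{Q}(\beta)$
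that sends $\beta$ to $\beta'$, and let $p_{1},\dots,p_{t}$ be as in
Proposition \ref{P:1}.

\subsection{A negative conjugate}

Since $p_{j}<1<\beta$, Proposition \ref{P:1} gives coprime positive integers
$k_{j},h_{j}$ with $p_{j}^{k_{j}}=\beta^{-h_{j}}$. Conjugating these
relations and $\sum_{j}p_{j}=1$, and using \eqref{roots}, we obtain
\begin{equation}\label{conj}
(p_{j}')^{k_{j}}=(\beta')^{-h_{j}}>1\quad\text{for all }j,\qquad
\sum\nolimits_{j}p_{j}'=1.
\end{equation}
The real numbers $p_{j}'$ all have absolute value greater than $1$, and their
sum is $1$. So one of them is negative.

\subsection{The factorization}

Fix $j$ with $p_{j}'<0$. By \eqref{conj}, $k_{j}$ is even, and therefore
$h_{j}$ is odd. Thus
\begin{equation*}
\gamma=p_{j}^{k_{j}/2}\beta^{(h_{j}+1)/2}
\end{equation*}
lies in $\mathbb{Q}(\beta)$, with $\gamma^{2}=\beta$ and
$(\gamma')^{2}=\beta'$. Both $\gamma$ and $\gamma'$ are algebraic integers,
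being roots of $P(x^{2})$. So the rational numbers $u=\gamma+\gamma'$ and
$v=\gamma\gamma'$ are integers, and
\begin{equation*}
P(x^{2})=(x-\gamma)(x-\gamma')(x+\gamma)(x+\gamma')
=(x^{2}-ux+v)(x^{2}+ux+v).
\end{equation*}
Setting $x=0$ gives $m=v^{2}$. \qed

\end{document}
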